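\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemm}[satz]{Lemma}
\newtheorem{koro}[satz]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{beme}[satz]{Remark}}
\newenvironment{proof}{{\it Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dl}{\,d\!\log}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\noindent{\bf\huge The rational factor in Boyd's Mahler measure formula}
\bigskip
\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} Bornhorn deduced from Beilinson's conjecture that
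$m(x+x^{-1}+y+y^{-1}+k)=r_kL'(E_k,0)$ with an unknown rational number $r_k$.
Boyd's computations suggest that $1/r_k$ is an integer for all large $k$.
Under Bornhorn's hypothesis we prove that each odd prime divides the numerator
of $r_k$ for only finitely many $k$, and that $3$ can divide it only for $k=5$
and $k=32$. We also give a $p$-adic formula for $r_k$ in every case where its
value is not known. The underlying theorems on the divisibility of $\{x,y\}$
in $K_2$ are unconditional.

\section{Introduction}

Write $m(P)$ for the average of $\log|P(x,y)|$ over the torus $|x|=|y|=1$. For
a positive integer $k\neq4$ the polynomial
\[
P_k=x+x^{-1}+y+y^{-1}+k
\]
defines an elliptic curve $E_k$ over $\Q$. Define the real number $r_k$ by
\[
m(P_k)=r_k\,L'(E_k,0).
\]
After Deninger's work \cite{De}, Boyd \cite{Boy} conjectured that $r_k$ is
rational. For $k=1,2,3,5,8,12,16$ the values $r_k=1,1,2,6,4,2,11$ are theorems
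of Brunault, Lal\'\i n, Rogers, Samart and Zudilin; the references are
tabulated in \cite{ABLR}. We may therefore assume $k\ge5$ from now on.
Bornhorn \cite[Theorem 2.2]{Bor} derived the rationality of every $r_k$ from
Beilinson's conjecture. The part of that conjecture which we shall use is
\[
\dim_\Q H^2_{\cal M}(E_k,\Q(2))_\Z\le1. \tag{B$_k$}
\]

Bornhorn's argument gives no information about the rational number. Boyd
noticed that it is nearly always the reciprocal of an integer. In the
computations of \cite{ABLR}, which cover $k\le250000$, the only exceptions are
$k=3,5,8,12,16,32$. An odd prime occurs in the numerator only for $r_5=6$,
$r_{16}=11$ and $r_{32}=3$.

For the integers $k$ which satisfy (B$_k$) we prove the following.
\begin{itemize}
\item The numerator of $r_k$ is prime to $3$ unless $k=5$ or $k=32$. These are
exactly the exceptions found numerically. See chapter \ref{ch4}.
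\item For every prime $p\ge5$ there is an effectively computable $k_0(p)$ such
that the numerator of $r_k$ is prime to $p$ for $k>k_0(p)$. Moreover, for all
but $O(H^{3/5})$ of the $k\le H$, the numerator has no odd prime factor
$\le H^{1/21}$. See chapter \ref{ch3}.
\item Let $f$ be the newform of $E_k$, and put
\[
\Omega=\int_0^{2\pi}\!\frac{d\theta}{\sqrt{(k+2\cos\theta)^2-4}},\qquad
[r]=\frac1\Omega\Imm\Bigl(2\pi i\int_{i\infty}^rf(\tau)\,d\tau\Bigr)\in\Q
\quad(r\in\Q).
\]
For every prime $p$ with $|k/16|_p<1$ one has, in $\Q_p$,
\begin{equation}\label{formula}
r_k=\Bigl(1-\frac1p\Bigr)\frac{G}{F\,{\cal L}_p},\qquad
{\cal L}_p=\lim_{\nu\to\infty}\sum_{0<h<p^\nu,\ p\nmid h}
\frac1h\Bigl[\frac h{p^\nu}\Bigr]\neq0,
\end{equation}
where
\[
F=\sum_{n\ge0}\binom{2n}n^2\Bigl(\frac k{16}\Bigr)^{2n},\qquad
G=\sum_{n\ge0}\binom{2n}n^2\frac{k}{2n+1}\Bigl(\frac k{16}\Bigr)^{2n}.
\]
Such a prime exists unless $k$ divides $16$, in which case $r_k$ is known. See
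chapter \ref{ch5}.
\end{itemize}
The first two statements come from unconditional theorems. We show that if
$\{x,y\}$ is divisible by $p$ in $K_2$ of $E_k$, then $k$ lifts to a rational
point on a certain covering of degree $p^2$ of the $k$-line. We then study the
integral points of that covering. The hypothesis (B$_k$) serves only to compare
$\{x,y\}$ with an element built from modular units.

We fall short of the full statement that $1/r_k\in\Z$ for all large $k$. We do
not remove (B$_k$), we do not prove integrality at $2$, and our bound $k_0(p)$
depends on $p$.

The closest earlier work on $r_k$ is the following. Dummigan, Golyshev, de Jeu
and Kerr studied its $2$-adic valuation by means of the Bloch--Kato conjecture
and the $2$-adic index of an explicit class; see the account in \cite{ABLR}.
Rogers \cite{Ro} conjectured congruences for $r_k$ modulo primes of good
reduction. The shape of (\ref{formula}) is the one suggested by Perrin-Riou's
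$p$-adic Beilinson conjecture. Formulas for $p$-adic regulators of modular
units are due to Kato \cite{Ka04}, Brunault \cite{Br10} and Bertolini--Darmon
\cite{BD}, and hypergeometric expressions for $p$-adic regulators to Asakura
and Chida \cite{As,AC}.

The passage from Manin symbols to symbols of Siegel units in chapter \ref{ch2}
goes back to Goncharov \cite{Go} and Brunault \cite{Br08}. Its integrality is
studied in \cite{FKS,SV}. We prove the versions of these results that we use,
because we need exact constants and the primes dividing the level. The counting
arguments in \ref{real} and \ref{padic} follow ideas of Borisov--Gunnells
\cite{BG} and Manin \cite{Ma}. The use of coverings and of the large sieve is
modelled on the treatment of N\'eron's specialization theorem and of thin sets
in \cite{Se}.

\bigskip
\noindent{\bf Contents}
\begin{enumerate}
\item The curves and their symbols
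\item Symbols of Siegel units
\item Divisibility of the symbol
\item The prime $3$
\item A formula for the rational factor
\end{enumerate}

\section{The curves and their symbols}

For a smooth projective curve $C/\Q$ let
$K_2^T(C)=H^2_{\cal M}(C,\Z(2))\subset K_2(\Q(C))$ be the kernel of the tame
symbols. The forms $\eta(a,b)=\log|a|\,d\arg b-\log|b|\,d\arg a$ attach to each
$z\in K_2^T(C)\otimes\Q$ a class $\eta(z)\in H^1(C(\C),\mathbb R)$. This class
is \emph{odd}, meaning that complex conjugation changes its sign. For a finite
map $\varphi$ of curves, the norm $\varphi_*$ preserves the integral subspaces.
It satisfies $\int_\delta\eta(\varphi_*z)=\int_{\varphi^!\delta}\eta(z)$, where
$\varphi^!$ is the transfer in homology.

We take for $E=E_k$ the closure of $P_k=0$ in $\mathbb P^1\times\mathbb P^1$,
with origin $(0,0)$. Let $N$ be its conductor and $f=\sum a_nq^n$ its newform.
Set
\[
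\xi_k=\{x,y\},\qquad \omega=\frac{dx}{x(y-y^{-1})},\qquad
\gamma_k=\{(x,y)\in E(\C):|x|=1,\ |y|>1\},
\]
and orient $\gamma_k$ by $\arg x$.

\begin{lemm}\label{basic}
\begin{enumerate}
\item $\xi_k$ lies in $K_2^T(E)$, and its image in $H^2_{\cal M}(E,\Q(2))$ is
integral.
\item The class of $\gamma_k$ is primitive and odd, and
$\int_{\gamma_k}\eta(\xi_k)=-2\pi\,m(P_k)$, $\int_{\gamma_k}\omega=-i\Omega$.
\item If $p$ is odd, then $p^2\nmid N$ and the Galois module $E[p]$ is
irreducible.
\end{enumerate}
\end{lemm}

\begin{proof}
1. One has $y/x=-1$ at $(0,0)$ and $(\infty,\infty)$, and $xy=-1$ at
$(0,\infty)$ and $(\infty,0)$. So the four tame symbols equal $1$. Integrality
is established in the proof of \cite[Theorem 2.2]{Bor}.

2. On $\gamma_k$ we have $y<-1$. The two integrals follow from Jensen's formula
and the definition of $\Omega$. Thus the simple closed curve $\gamma_k$ is not
a boundary, and so its class is primitive. Conjugation reverses it.

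3. The functions $X=-4/(xy)$ and $Y=4(x^{-1}-y^{-1})(1+(xy)^{-1})$ give the
model
\begin{equation}\label{weier}
Y^2=X^3+(k^2-8)X^2+16X.
\end{equation}
The cubic has no triple root modulo $p$, so $p^2\nmid N$. The $2$-isogenous
curve $Y^2=X(X+16)(X+k^2)$ has rational torsion containing $\Z/2\times\Z/4$.
Hence the isogeny class contains a cyclic isogeny of degree $8$. A rational
$p$-isogeny would produce a cyclic isogeny of degree $8p$ over $\Q$. No such
degree occurs in the classification of Mazur and Kenku \cite{Ke}.
\end{proof}

We fix $\varphi:X_0(N)\to E$ as the optimal parametrization followed by a
cyclic isogeny, with $\varphi(\infty)$ the origin. By \ref{basic} the degree of
this isogeny is a power of $2$.

\section{Symbols of Siegel units}\label{ch2}

In this chapter we construct a $p$-integral element of $K_2$ whose regulator is
exactly $L'(E,0)$. We use the model of $X_1(N)$ whose functions are those with
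rational $q$-expansion. Let $B_2$ be the second Bernoulli polynomial on
$[0,1]$, extended periodically. For $0\ne u\in\Z/N$ put
\[
\vartheta_u=q^{NB_2(u/N)/2}\prod_{n\ge1,\ n\equiv u}(1-q^n)
\prod_{n\ge1,\ n\equiv-u}(1-q^n).
\]
By the criterion of Kubert and Lang, in the form given in \cite{Ya}, the
product $\prod_{0<u<N}\vartheta_u^{m_u}$ is a unit on $Y_1(N)$ provided that
\begin{equation}\label{unit}
12\mid\textstyle\sum m_u,\qquad 2\mid\sum um_u,\qquad 2N\mid\sum u^2m_u.
\end{equation}
Let $\vartheta_{a,b}$ be the Siegel unit of level $N$, written $g_{a,b}$ in
\cite{Br16}, and let $W=\mat0{-1}N0$. If $h\in\SL_2(\Z)$ has bottom row
$(c,d)$, then $\vartheta_u\circ Wh$ equals $\vartheta_{uc,ud}$ up to a root of
unity.

Call $\psi:(\Z/N)^2\to\Q$ \emph{admissible} if it vanishes on the pairs which
do not generate $\Z/N$ and satisfies
\begin{equation}\label{adm}
\psi(u,v)=\psi(-u,v)=-\psi(v,u),\qquad\sum_{j\bmod N}\psi(u,v+ju)=0.
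\end{equation}
Then $\psi(0,v)=\psi(u,0)=0$, so we can define
\[
z(\psi)=\frac18\sum_{u,v}\psi(u,v)\{\vartheta_u,\vartheta_v\}
\in K_2(\Q(X_1(N)))\otimes\Q .
\]
Up to torsion, the tame symbol of $z(\psi)$ at the cusp $Wh\infty$ is a product
of powers of the numbers $1-e^{2\pi iud/N}$ with $uc=0$. The exponents are
proportional to $\sum_v\psi(u,v)B_2(vc/N)$. These sums vanish by (\ref{adm}),
since $vc$ is unchanged by $v\mapsto v+u$. So $z(\psi)$ extends to $X_1(N)$.
Every combination of symbols of modular units with this property is integral
\cite[1.1.2(iii)]{SS}. Thus
\[
z(\psi)\in H^2_{\cal M}(X_1(N),\Q(2))_\Z .
\]
Call $\psi$ \emph{homogeneous} if $\psi(du,dv)=\psi(u,v)$ for all
$d\in(\Z/N)^*$. In that case we regard $z(\psi)$ as an element on $X_0(N)$. In
general the norm of $z(\psi)$ to $X_0(N)$ is $z(\psi^0)$, where
$\psi^0(u,v)=\sum_{d\in(\Z/N)^*/\pm1}\psi(du,dv)$.

Next we attach a modular symbol to $\psi$. Write $\psi(g)$ for the value of
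$\psi$ on the bottom row of $g\in\SL_2(\Z)$. Let $\Delta^\pm$ be the Farey
triangle with vertices $0,\pm1,\infty$. The dual graph of the Farey
tessellation is a tree, so there is a unique function $\Psi$ on the triangles
with
\[
\Psi(\Delta^+)=0,\qquad\Psi(g\Delta^+)-\Psi(g\Delta^-)=\psi(g).
\]
By (\ref{adm}), $\Psi$ has period $N$ along the fan of triangles at a cusp $r$.
Let $\Psi(r)$ be its mean value there; in particular $\Psi(\infty)=0$. The map
$\{r,r'\}\mapsto\Psi(r')-\Psi(r)$ is $\Gamma_1(N)$-invariant and defines a
class $[\psi]\in H^1(X_1(N)(\C),\Q)$. For homogeneous $\psi$ we get a class on
$X_0(N)$ in the same way, and $[\psi^0]$ is the transfer of $[\psi]$.

Put $\sgn0=\sgn\infty=0$. For cusps $r\ne r'$ we claim that
\begin{equation}\label{cross}
\Psi(r')-\Psi(r)=\frac18\sum_{g\in\SL_2(\Z)}\psi(g)
\bigl(\sgn g^{-1}r'-\sgn g^{-1}r\bigr).
\end{equation}
The non-zero terms come from the finitely many edges $g\{0,\infty\}$ which
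cross $\{r,r'\}$, and from the four half-fans of edges ending at $r$ or $r'$.
Along each half-fan the terms are periodic of mean zero. We take their
Ces\`aro sum, which is also their Abel sum.

To prove (\ref{cross}), first replace $r,r'$ by two triangles, with $\sgn$
recording the side of the imaginary axis. The sum then telescopes, since each
edge belongs to four matrices $g$. Now average each triangle over the
triangles numbered $-J,\dots,J$ in its fan, and let $J\to\infty$.

\begin{lemm}\label{real}
Let $\psi$ be admissible and homogeneous. Let $\delta\in H_1(X_0(N)(\C),\Q)$
satisfy $T_n\delta=a_n\delta$ for all $n$. Then
\[
\int_\delta\eta(z(\psi))=\pi\,L'(E,0)\,\langle[\psi],\delta\rangle .
\]
\end{lemm}

\begin{proof}
Consider the Eisenstein series of weight one
\[
e_{a,b}=\frac12\sum_{m\equiv a,\ n\equiv b\ (N)}(\sgn m+\sgn n)\,q^{mn}.
\]
The terms with $mn=0$ are summed with the factor $e^{-\epsilon|m+n|}$, and
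$\epsilon\to0$. Brunault's theorem \cite[Theorem 1]{Br16} states that for
non-zero $(a,b)$ and $(a',b')$
\[
\int_0^{i\infty}\eta(\vartheta_{a,b},\vartheta_{a',b'})
=\pi\Lambda^*(e_{a,b'}e_{b,-a'}+e_{a,-b'}e_{b,a'}).
\]
Here $\Lambda^*$ is a linear form on modular forms of weight two, given on a
cusp form ${\cal G}$ by $\int_0^\infty{\cal G}(it)\,dt/t$. Since $\psi$ is even
in $v$, we obtain for $h$ with bottom row $(c,d)$
\[
\int_{Wh0}^{Wh\infty}\eta(z(\psi))=\frac\pi4\Lambda^*({\cal G}_h),\qquad
{\cal G}_h=\sum_{u,v}\psi(u,v)\,e_{uc,vd}\,e_{ud,-vc}.
\]
The non-constant terms of ${\cal G}_h$ are indexed by the matrices
$M=\mat ABCD$ of positive determinant with $M\equiv\mat{uc}{ud}{vc}{vd}$ modulo
$N$, where $u,v$ generate $\Z/N$. The determinant has the form $Nn$. A check of
signs shows that $M$ contributes $q^{Nn}$ times
\[
\tfrac14\psi(u,v)(\sgn A+\sgn D)(\sgn B-\sgn C)
=\tfrac12\psi(u,v)(\sgn M0-\sgn M\infty).
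\]

Let $\sigma$ run through the usual representatives $\mat ab0{n/a}$ for $T_n$,
with $(a,N)=1$. Each $M$ is uniquely of the form $g^{-1}\sigma Wh$ with
$g\in\SL_2(\Z)$. Indeed, choose $g$ with $g\binom uv\equiv\binom{-1}0$. Then
$gMh^{-1}W^{-1}$ is integral of determinant $n$ and is $\equiv\mat1*0*$. So it
lies in $\Gamma_0(N)\sigma$ for exactly one $\sigma$. Conversely, every
$g^{-1}\sigma Wh$ occurs, with $\binom uv\equiv-a\,g^{-1}\binom10$. This gives
$\psi(u,v)=-\psi(g)$. By (\ref{cross}), the coefficient of $q^{Nn}$ in
${\cal G}_h$ is therefore
\[
4\sum_\sigma\bigl(\Psi(\sigma Wh\infty)-\Psi(\sigma Wh0)\bigr).
\]

Write $\delta=\sum n_i\{Wh_i0,Wh_i\infty\}$. We may integrate through the cusps
because the tame symbols vanish. The difference
$\sum n_i{\cal G}_{h_i}-4\langle[\psi],\delta\rangle f(N\tau)$ is a constant
modular form of weight two, hence zero. Finally,
$\int_0^\infty f(iNt)\,dt/t=L'(E,0)$.
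\end{proof}

\begin{lemm}\label{denom}
Let $p$ be odd and $R=\Z_{(p)}$. Every odd class $\chi\in H^1(X_1(N)(\C),R)$
equals $[\psi]$ for an admissible $\psi$ such that $z(\psi)$ is an $R$-linear
combination of symbols of units on $Y_1(N)$.
\end{lemm}

\begin{proof}
The group $\Gamma_1(N)$ acts freely on the triangles. So there is an $R$-valued
function $\Psi$ on them with $\Psi(g\Delta)-\Psi(\Delta)=\chi(g)$ for
$g\in\Gamma_1(N)$. Replace $\Psi$ by its odd part under
$\tau\mapsto-\bar\tau$. Since $\chi$ kills parabolic elements, the differences
of $\Psi$ across edges form an admissible $\psi$, and $[\psi]=\chi$.

Let $L$ be the free $R$-module on symbols $\langle u\rangle=\langle-u\rangle$,
$u\in\Z/N$. Let $L_0$ consist of the elements $\sum_{u\neq0}m_u\langle u\rangle$
with $\sum m_u=0$. As $\sum_v\psi(u,v)=0$ for each $u$, we have
\[
\lambda:=\tfrac18\sum\psi(u,v)\,\langle u\rangle\wedge\langle v\rangle
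\in\textstyle\bigwedge^2L_0 .
\]
If $p\nmid N$, then $L_0$ maps to ${\cal O}(Y_1(N))^*\otimes R$ by
(\ref{unit}), and we are done.

Suppose $p\mid N$. Define $\theta:L\to\F_p$ by $\theta\langle u\rangle=u^2$.
Since $p^2\nmid N$, condition (\ref{unit}) applies to $U=L_0\cap\ker\theta$.
Using a basis of $L_0$ with at most one member outside $U$, one sees that
$\lambda\in\bigwedge^2U$ as soon as the contraction
$\iota_\theta\lambda\in L/pL$ vanishes.

We may add to $\Psi$ the indicator function of an orbit of triangles and
subtract that of the mirror orbit. This preserves $[\psi]$ and adds to
$\lambda$ an element
\[
\lambda_{u,v}=\langle u\rangle\wedge\langle v\rangle
+\langle v\rangle\wedge\langle u+v\rangle
+\langle u+v\rangle\wedge\langle u\rangle .
\]
Every pair of coprime integers $u,v$ occurs. So it suffices to show that
$\iota_\theta\lambda$ lies in the span of the $\iota_\theta\lambda_{u,v}$.

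Let $\alpha:\Z/N\to\F_p$ be an even function which, as a linear form on $L/pL$,
kills this span. This means that the points $Q_u=(u^2,\alpha(u))$, $Q_v$ and
$Q_{u+v}$ of $\F_p^2$ are collinear for all coprime $u,v$. We must prove that
\begin{equation}\label{dual}
\sum_{u,v}\psi(u,v)\,u^2\alpha(v)=0\quad\text{in }\F_p.
\end{equation}
If $p\nmid v$, then $Q_v$ and $Q_{v+p}$ have the same abscissa, and it differs
from that of $Q_p$. Hence $\alpha(v+p)=\alpha(v)$. The triples $(1,v,v+1)$ show
that $Q_1,\dots,Q_{(p-1)/2}$ lie on one non-vertical line. Therefore
$\alpha(v)=c_0+c_1v^2+\alpha'(v)$, with $\alpha'$ supported on the multiples of
$p$. Each of the three summands satisfies (\ref{dual}) by (\ref{adm}). For the
last one, note that $u^2\alpha'(v)$ is unchanged by $u\mapsto u+v$.
\end{proof}

\begin{satz}\label{element}
For every odd prime $p$ there is an element
$z\in K_2^T(E)\otimes\Z_{(p)}$, with image in $H^2_{\cal M}(E,\Q(2))_\Z$, such
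that $\int_{\gamma_k}\eta(z)=-2\pi L'(E,0)$.
\end{satz}

\begin{proof}
Let $\varphi_1:X_1(N)\to E$ be induced by $\varphi$. By the choice of
$\varphi$, the map $\varphi^*$ embeds $E[p]$ in $J_0(N)$. Galois acts on the
kernel of $J_0(N)\to J_1(N)$ through the cyclotomic character \cite{LO}, while
$E[p]$ is irreducible. So $\varphi_1^*$ is injective on $E[p]$. By Poincar\'e
duality, the odd class $\varphi_1^!\gamma_k$ is non-zero modulo $p$.

Choose an odd $\chi$ with $\chi(\varphi_1^!\gamma_k)=-2$. Take the combination
of symbols given by \ref{denom} and form its norm in
$K_2(\Q(X_0(N)))\otimes\Z_{(p)}$. The tame symbols of the norm are torsion and
are supported at the cusps. The odd part of $N$ is squarefree, so these cusps
are defined over $2$-power cyclotomic fields. Such fields contain no root of
unity of order $p$, and the tame symbols vanish. Now apply $\varphi_*$, and use
\ref{real} with $\delta=\varphi^!\gamma_k$.
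\end{proof}

For an odd prime $p$ let $D_p$ be the set of $k\ge5$ for which $\xi_k$ is
divisible by $p$ in $K_2^T(E_k)\otimes\Z_{(p)}$ modulo torsion.

\begin{koro}\label{link}
Assume {\rm(B$_k$)}. Then $r_k\in\Q$. If an odd prime $p$ divides the numerator
of $r_k$, then $k\in D_p$.
\end{koro}

\begin{proof}
Since $L'(E,0)\neq0$, the element $z$ of \ref{element} spans
$H^2_{\cal M}(E,\Q(2))_\Z$. Comparing regulators with the help of \ref{basic},
we find that $r_k\in\Q$ and $\xi_k=r_kz$ in $K_2^T(E)\otimes\Q$.
\end{proof}

\section{Divisibility of the symbol}\label{ch3}

We now let $k$ vary. Fix an odd prime $p$, and let ${\cal E}$ be the family of
the curves $E_k$ over
\[
S=\operatorname{Spec}\Z[1/2p][k,(k^3-16k)^{-1}].
\]
The functions $x,y$ are units outside four disjoint sections. The cup product
of their Kummer classes has trivial residues along these sections. As
$\mu_p(S)=1$, the Gysin sequence shows that it extends uniquely to a class
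\[
\Xi\in H^2({\cal E},\mu_p^{\otimes2}).
\]
For the same reason $\Xi$ vanishes on the geometric fibres. By the Leray
spectral sequence it defines a torsor
\[
Y_p\longrightarrow S
\]
under the sheaf ${\cal E}[p]\otimes\mu_p$. This is a finite \'etale covering of
degree $p^2$.

\begin{lemm}\label{lift}
If $k\in D_p$, then $Y_p$ has a rational point above $k$.
\end{lemm}

\begin{proof}
Put $T=H^1(E_{\overline\Q},\Z_p(2))$. Since $H^0(\Q,\Z_p(1))=0$, the \'etale
regulator induces a map $K_2^T(E)\otimes\Z_{(p)}\to H^1(\Q,T)$. The target has
no torsion, because $T/pT$ is irreducible. So the image of $\xi_k$ vanishes in
$H^1(\Q,T/pT)$. The extension of the cup product is also unique on the fibre
$E_k$. Hence this image is the class of the fibre of $Y_p$ above $k$.
\end{proof}

The involution $(k,x,y)\mapsto(-k,-x,-y)$ fixes $\Xi$, because $-1$ is a $p$-th
power. Hence $Y_p$ is the pull-back of a torsor $Y_p'$ over the line with
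coordinate $t=k^2$, punctured at $0$ and $16$. Let $g_0,g_1$ be the monodromy
transformations of $Y'_p(\C)$ along the standard loops around $0$ and $16$,
based at $t=8$.

\begin{lemm}\label{mono}
\begin{enumerate}
\item The monodromy of $Y_p$ around $k=\infty$ has $p$ cycles of length $p$.
Its linear part is a non-trivial transvection.
\item The geometric monodromy group of $Y_p$ is
$\Gamma=\F_p^2\rtimes\SL_2(\F_p)$.
\item In suitable affine coordinates on the fibre,
\[
g_0(a,b)=(-a-b,-b),\qquad g_1(a,b)=(a,\,b-4a+1).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
By (\ref{weier}), the family over the $t$-line is
$Y^2=X^3+t(t-8)X^2+16t^2X$. Its fibres at $0,16,\infty$ have types
$I_1^*,I_1,I_4$, and the last one is split. So the linear parts of $g_0,g_1$
are $-\tau_0,\tau_1$ for two Dehn twists $\tau_0,\tau_1$, and $-\tau_0\tau_1$
has trace $2$. The two vanishing cycles thus have intersection number $\pm2$.
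In a suitable basis modulo $p$ we get $\tau_0=\mat1101$ and
$\tau_1=\mat10{-4}1$.

1. Suppose the torsor were trivial over the punctured disc $|k|>4$. This disc
has no $H^2$, so $\Xi$ would vanish on the part of ${\cal E}(\C)$ above it. But
that part contains the torus $|x|=1$, $|y|=10$, on which the cup product of the
classes of $x$ and $y$ is non-zero. So the monodromy at infinity has no fixed
point. Its linear part is that of a fibre of type $I_8$. It is therefore a
unipotent affine map of $\F_p^2$, and such a map has order $p$.

2. The linear parts include $\tau_0^2$ and $\tau_1$, which generate
$\SL_2(\F_p)$. So the group contains either all translations or no non-trivial
one. In the second case the element above $-1$ is central. Its unique fixed
point is then fixed by the whole group, contrary to 1.

3. Take the unique fixed point of $g_0$ as the origin. The fibre at $k=4$ is
irreducible, and its node $(-1,-1)$ is off the four sections. So $\Xi$ extends
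over a small disc around $k=4$. The group $H^2$ of the surface above this disc
injects into $H^2$ of a smooth fibre. Thus $\Xi$ vanishes there, and $g_1$ has
a fixed point. It follows that $g_1(a,b)=(a,b-4a+c)$. By 2.\ we have $c\neq0$,
and rescaling both coordinates makes $c=1$.
\end{proof}

\begin{satz}\label{finite}
For every prime $p\ge5$ the set $D_p$ is finite, and an upper bound $k_0(p)$
for it can be computed effectively. Consequently, if $k>k_0(p)$ satisfies
{\rm(B$_k$)}, then $1/r_k\in\Z_{(p)}$.
\end{satz}

\begin{proof}
We use Runge's theorem in the following form \cite{Bom}. Suppose that the poles
of a rational function on a smooth projective geometrically irreducible curve
over $\Q$ form more than one Galois orbit. Then the rational points at which
the function takes an integral value form a finite, effectively computable set.

By \ref{mono}, the smooth completion of $Y_{p,\Q}$ is geometrically irreducible
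and the function $k$ has $p$ distinct poles on it. The covering has no
non-trivial automorphism. So its model over $\Q$ is determined by the
permutations in \ref{mono} and can be computed from them. By \ref{lift} it
remains to show that one of the poles is rational.

Over $K=\Q((1/k))$ the generic fibre is a Tate curve. With $T$ as in the proof
of \ref{lift}, there is an exact sequence
\[
0\to\Z_p(2)\to T\to\Z_p(1)\to0 .
\]
The symbol gives a class $c\in H^1(K,T)$ which lifts the class of $Y_p$. Its
image in $H^1(K,\Z_p(1))$ is a torsor $Z$.

An affine map whose linear part is a non-trivial transvection $\tau$ has a
fixed point exactly when it acts trivially modulo the image of $\tau-1$. So by
\ref{mono}, inertia acts non-trivially on $Z$ modulo $p$, and hence
transitively on $Z$. Let $K'$ be the fixed field of the stabilizer of a point
of $Z$. Then $K'$ has residue field $\Q$, and its inertia group has order prime
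to $p$. Over $K'$ the class $c$ comes from
\[
H^1(K',\Z_p(2))=H^1(\Q,\Z_p(2))\cong K_3^{\rm ind}(\Q)\otimes\Z_p .
\]
The isomorphism is the theorem of Levine \cite{Le} and Merkurjev--Suslin. The
group is zero, because $K_3(\Q)\cong\Z/48$ and $p\ge5$. Thus $Y_p$ has a
$K'$-point above the generic point of the line. Its centre is a rational pole
of $k$. The last assertion follows from \ref{link}.
\end{proof}

The next theorem treats many primes at once.

\begin{satz}\label{sieve}
Only $O(H^{3/5})$ integers $k\le H$ lie in $D_p$ for some odd prime
$p\le H^{1/21}$. For every other $k\le H$ which satisfies {\rm(B$_k$)}, the
numerator of $r_k$ has no odd prime factor $\le H^{1/21}$.
\end{satz}

\begin{proof}
The scheme $S$ is the complement of four disjoint sections of $\mathbb P^1$
over $\Z[1/2p]$. Let $l\nmid2p$ be a prime. By Abhyankar's lemma and the
specialization theorem for tame coverings, $Y_p$ modulo $l$ is tame with
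geometric monodromy group $\Gamma$. Its geometric Galois closure has genus
$O(p^5)$.

The Frobenius elements at the points of $S(\F_l)$ lie in one coset of $\Gamma$
in the affine group. In this coset the linear part has the eigenvalue $1$ with
probability at least $1/p$. Given such a linear part, there is no fixed point
with probability at least $1-1/p$. By Chebotarev's theorem with Weil's bound,
at least
\[
\frac1{2p}\bigl(l-O(p^5\sqrt l)\bigr)
\]
points of $S(\F_l)$ do not lift to $Y_p(\F_l)$. The implied constant is
absolute. By \ref{lift}, the set $D_p$ avoids these residue classes.

Let $H$ be large, $p\le H^{1/21}$ and $\frac12\sqrt H\le l\le\sqrt H$. Then at
least $l/4p$ classes are avoided. The large sieve gives
$\#(D_p\cap[1,H])\ll p\sqrt H\log H$. The sum over $p$ is $O(H^{1/2+2/21})$.
Now apply \ref{link}.
\end{proof}

\section{The prime $3$}\label{ch4}

The proof of \ref{finite} fails for $p=3$, since $K_3(\Q)$ has $3$-torsion. In
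this case, however, the covering can be written down. Put
\[
\beta(\sigma)=-\frac{27\sigma^6(3\sigma-2)^2}{(\sigma^3-3\sigma^2+1)^3}.
\]

\begin{lemm}\label{belyi}
Over $\Q$, the completion of $Y_3'$ is isomorphic to the covering
$t=\beta(\sigma)$.
\end{lemm}

\begin{proof}
Expanding, one finds
\[
\beta(\sigma)-16=-\frac{(\sigma^2+2\sigma-2)^3(16\sigma^3+3\sigma^2-6\sigma-2)}
{(\sigma^3-3\sigma^2+1)^3}.
\]
By the Hurwitz formula, $\beta$ is unramified outside $0,16,\infty$. Its poles
are near $-0.532$, $0.653$ and $2.879$. The cubic factor of the numerator has
exactly one real root, $\sigma_0\approx0.663$.

We determine the plane graph $\beta^{-1}[0,16]$. It has three real edges,
\[
[\tfrac23,\sqrt3-1],\qquad[\sigma_0,\tfrac23],\qquad[-\infty,-1-\sqrt3],
\]
which we number $7,8,9$. They account for all edges at the zeros $\frac23$ and
$\infty$. So the other six edges start at $0$. They come in conjugate pairs,
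ending at $\sqrt3-1$, at $-1-\sqrt3$, and at the non-real roots of the cubic.

Each face contains one triple pole and so has six sides. The two edges from $0$
to $-1-\sqrt3$ enclose no real edge, so they must enclose the two edges with
non-real ends. Number the edges at $0$ counterclockwise by $1,\dots,6$,
beginning with the lower edge to $-1-\sqrt3$. The monodromy permutations around
$0$ and $16$ are then
\[
(1\,2\,3\,4\,5\,6)(7\,8)\qquad\text{and}\qquad(9\,1\,4)(7\,2\,3).
\]
Assign to $1,\dots,9$ the points
\[
(0,1),\ (2,2),\ (2,1),\ (0,2),\ (1,1),\ (1,2),\ (2,0),\ (1,0),\ (0,0)
\]
of $\F_3^2$. The two permutations become $g_0$ and $g_1$ of \ref{mono}. So the
coverings are isomorphic over $\overline\Q$. The monodromy group is doubly
transitive, so the isomorphism is unique and hence defined over $\Q$.
\end{proof}

\begin{satz}\label{three}
One has $D_3\subset\{5,32\}$. Consequently, if $k\neq5,32$ satisfies
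{\rm(B$_k$)}, then $1/r_k\in\Z_{(3)}$.
\end{satz}

\begin{proof}
Let $k\in D_3$. By \ref{lift} and \ref{belyi} there are coprime integers $a,b$
with
\[
k^2=\beta(a/b)=-\frac{27a^6b(3a-2b)^2}{Q(a,b)^3},\qquad Q(a,b)=a^3-3a^2b+b^3 .
\]
The number $Q(a,b)$ is prime to $a$ and $b$. It is also prime to $3a-2b$,
because $Q(2,3)=-1$. As $k^2$ is an integer, $Q(a,b)$ divides $3$. After
changing the signs of $a$ and $b$ we have $Q(a,b)\in\{1,3\}$.

These two Thue equations have been solved, the first by Ljunggren; see
\cite{Ba,MPL} for both. The complete lists of solutions $(a,b)$ are
\begin{align*}
Q=1:&\quad(1,0),\ (0,1),\ (-2,-3),\ (-1,-1),\ (-1,2),\ (3,1),\\
Q=3:&\quad(1,2),\ (1,-1),\ (-2,-1).
\end{align*}
The corresponding values of $\beta$ are
\[
0,\ 0,\ 0,\ 27,\ -2\cdot3^3\cdot7^2,\ -3^9\cdot7^2\qquad\text{and}\qquad
-2,\ 25,\ 1024 .
\]
The only non-zero squares among them are $5^2$ and $32^2$. Now apply
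\ref{link}.
\end{proof}

\section{A formula for the rational factor}\label{ch5}

In this chapter $p$ is any prime, possibly $2$, such that
$\kappa:=k/16\in p\Z_p$. We compare $\xi_k$ with the elements $z(\psi)$ by means
of their $q$-expansions.

Let ${\cal O}$ be the $p$-adic completion of $\Z_p((q))$. The field
${\cal K}={\cal O}[1/p]$ contains $\Q(X_1(N))$, and through $\varphi$ it
contains $\Q(E)$. Put ${\cal H}={\cal K}\,dq/d{\cal K}$. A form
$\sum_{n\ge1}c_nq^n\,dq/q$ vanishes in ${\cal H}$ exactly when the numbers
$c_n/n$ are $p$-adically bounded.

Let $\Phi$ be the substitution $q\mapsto q^p$. Define a homomorphism
$\ell:{\cal K}^*\to{\cal K}$ by $\ell(p)=0$ and
$\ell(a)=p^{-1}\log(a^p/\Phi a)$ for $a\in{\cal O}^*$. Then
$d\ell(a)=\dl a-p^{-1}\dl\Phi a$. We use the syntomic symbol
\[
\rho(a,b)=\ell(a)\dl b-p^{-1}\ell(b)\dl\Phi a\in{\cal H}.
\]
If $|b-1|<1$, integration by parts gives
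\begin{equation}\label{parts}
\rho(a,b)=-(1-p^{-2}\Phi)(\log b\,\dl a).
\end{equation}
The first assertion of the next lemma is well known (compare \cite{Ka91}). We
include a proof which covers $p=2$.

\begin{lemm}\label{symbol}
The map $\rho$ defines a homomorphism $K_2({\cal K})\to{\cal H}$. On
$K_2(\Q(X_0(N)))$ it commutes with $T_l$ for all primes $l\nmid Np$, where
$T_l$ acts on coefficients by $c_n\mapsto c_{ln}+lc_{n/l}$.
\end{lemm}

\begin{proof}
We have $\rho(a,b)+\rho(b,a)=d(\ell(a)\ell(b))=0$. Since ${\cal H}$ is a
$\Q$-vector space, $\rho(a,-a)=0$ as well. So it suffices to prove
$\rho(a,1-a)=0$ when $|a|<1$ and when $|a|=|1-a|=1$. In the first case use
(\ref{parts}) and $\log(1-a)\dl a=-d\operatorname{Li}_2(a)$.

In the second case put $A=a^p+t(\Phi a-a^p)$ and
\[
\ell_1=\frac1p\log\frac{a^p}A,\quad\ell_2=\frac1p\log\frac{(1-a)^p}{1-A},\quad
\rho_t=\ell_1\dl(1-a)-\frac{\ell_2}p\dl A .
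\]
Differentiation gives $\partial_t\rho_t=d(\ell_2\,\partial_t\ell_1)$. The
coefficient of $t^n$ in $\ell_2\,\partial_t\ell_1$ has norm $O(np^{-n})$, so we
can integrate from $0$ to $1$. Hence $\rho(a,1-a)=\rho_1=\rho_0$ in ${\cal H}$.
The form $\rho_0$ is the differential of the modified dilogarithm
$\sum_{p\nmid n}a^n/n^2$. This function belongs to the $p$-adic completion of
$\Z_p[a,(1-a)^{-1}]$ (see \cite{Co}), so $\rho_0$ is exact.

The same construction works over ${\cal K}(\mu_l,q^{1/l})$, with $\Phi$ raising
$\mu_l$ and $q^{1/l}$ to the $p$-th power. The trace shows that ${\cal H}$
injects into its analogue for that field. There $T_l$ is the sum of the
substitutions $q\mapsto q^l$ and $q\mapsto\zeta q^{1/l}$, $\zeta\in\mu_l$. Each
of them commutes with $\Phi$.
\end{proof}

\begin{lemm}\label{toric}
The curve $E$ has split multiplicative reduction at $p$, and
\[
\rho(\varphi^*\xi_k)=\Bigl(1-\frac1p\Bigr)\frac GF\,\varphi^*\omega
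\quad\text{in }{\cal H}.
\]
\end{lemm}

\begin{proof}
Put $w=(1+x)/(1-x)$ and $s=1+2v=(y-y^{-1})/(x^{-1}-x)$. The origin is the point
$w=s=1$, and
\[
\omega=\frac{dw}{2ws},\qquad
s^2=\bigl(1+4\kappa(w^2-1)\bigr)\bigl(1+4\kappa(1-w^{-2})\bigr).
\]
The second equation reads
$v^2+v=\kappa(w^2-w^{-2})+4\kappa^2(w-w^{-1})^2$. It defines a smooth affine
curve $V$ over $\Z_p$. The completion of $V$ along the component $v=0$ of the
special fibre has the ring ${\cal R}=\Z_p\langle w,w^{-1}\rangle$. In this ring
\[
\frac1s=\sum_{i,j\ge0}\binom{2i}i\binom{2j}j(-\kappa)^{i+j}(w^2-1)^{i+j}w^{-2j}.
\]
The coefficient of $\kappa^n$ is an integral Laurent polynomial with exponents
between $-2n$ and $2n$. Its constant term is
$\sum_{i+j=n}(-1)^j\binom nj\binom{2i}i\binom{2j}j$. By Dixon's formula this is
$\binom n{n/2}^2$ for even $n$ and $0$ for odd $n$. Integrating the other terms
introduces denominators of size at most $2n$. Therefore
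\begin{equation}\label{exact}
\omega\equiv\tfrac12F\dl w,\qquad\int_0^k\omega\,dk\equiv\tfrac12G\dl w
\pmod{d{\cal R}[1/p]},
\end{equation}
where the integral is taken termwise with $w$ fixed. Note that $F$ and $G/k$
are $p$-adic units.

Consider the map from $V$ to the N\'eron model. If it contracted the component
$v=0$, the formal logarithm would be a primitive of $\omega$ in
${\cal R}[1/p]$, contrary to (\ref{exact}). By Zariski's main theorem it is
thus an open immersion along that component. So the identity component of the
special fibre has the invariant differential $dw/w$ and is a split torus. Also,
$w-1$ is a parameter of the formal group. The curve $X_0(N)$ is smooth over
$\Z$ along the cusp $\infty$, with parameter $q$ (see \cite{Ed}). The N\'eron
property now gives $\varphi^*w\in1+q\Z_p[[q]]$. Hence $\varphi^*$ extends to
${\cal R}$, and (\ref{exact}) holds in ${\cal H}$.

On our branch $y=-x$ for $k=0$, and
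$\partial_k\log y=-(y-y^{-1})^{-1}$. It follows that
\[
y=-xe^\Lambda,\qquad
\Lambda=-4(w-w^{-1})\int_0^\kappa\frac{d\kappa}s\in4p{\cal R},\qquad
\Lambda\dl x=-\int_0^k\omega\,dk .
\]
By (\ref{parts}) and (\ref{exact}),
$\rho(x,y)=\rho(x,e^\Lambda)=\frac12G\,(1-p^{-2}\Phi)\dl w$. Finally,
$\Phi\dl w=p\dl w-p\,d\ell(w)$.
\end{proof}

In particular $p\mid N$ and $a_p=1$. The numbers $[r]$ are rational with
bounded denominators, by the theorem of Manin and Drinfeld. They satisfy
$\sum_{j\bmod p}[(r+j)/p]=[r]$. So the limit ${\cal L}_p$ in (\ref{formula})
exists, and its $\nu$-th approximation has error $O(p^{-\nu})$. Write
$\omega_f=f\,dq/q$ and $\varphi^*\omega=c\,\omega_f$ with $c\in\Q^*$.

The class of $\Omega^{-1}\Imm\omega_f$ on $X_0(N)$ is rational and odd. By
\ref{denom} and averaging, it equals $[\psi]$ for some homogeneous admissible
$\psi$. Fix such a $\psi$ and put $z=\varphi_*z(\psi)/\deg\varphi$.

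\begin{lemm}\label{padic}
One has $\rho(\varphi^*z)=\frac12{\cal L}_p\,\omega_f$ in ${\cal H}$.
\end{lemm}

\begin{proof}
We have $\ell(q)=0$ and $\ell(1-q^a)=-\sum_{p\nmid i}q^{ai}/i$. The product
formula for $\vartheta_u$ therefore gives
$\rho(z(\psi))=\frac12\sum c_nq^n\,dq/q$ with
\[
c_n=\sum_{\substack{ai+bj=n\\ p\nmid\gcd(i,j)}}\psi(a,b)\,\mu(a,b,i,j)
+\sum_{\substack{bj=n\\ p\nmid j}}\frac1j
\sum_{u\bmod N}\psi(u,b)\frac N2B_2\Bigl(\frac uN\Bigr).
\]
Here $a,b,i,j\ge1$. The weight $\mu$ is $b/i$ if $p\nmid i$, and $-a/j$ if
$p\mid i$.

Write $n=n'p^\nu$ with $p\nmid n'$. We need $c_n$ only up to an error of norm
$O(p^{-\nu})$, uniformly in $n$, and we write $\equiv$ for equality up to such
an error. We may assume $\nu\ge1$.

In the first sum remove the factors $d=\gcd(a,b)$ and $e=\gcd(i,j)$. Only terms
with $(d,N)=1$ and $p\nmid e$ occur, so $m=n/de$ is divisible by $p^\nu$. A
coprime pair $(a,b)$ corresponds to a Farey interval
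$[b^*/b,a^*/a]\subset[0,1]$. A coprime pair $(i,j)$ corresponds to the fraction
$h/m=(a^*i+b^*j)/(ai+bj)$ in its interior. Modulo $m$, the number $bh$ equals
$i$ and $ah$ equals $-j$. So the original weight is $\equiv(d/e)h^{-1}$. The
sum of $\psi(a,b)$ over the intervals around $h/m$ telescopes to
$\Psi(\Delta_{h/m})$, where $\Delta_{h/m}$ is the triangle with middle vertex
$h/m$.

In the second sum use the distribution relation of $B_2$ to pass from
$u\bmod N$ to $a\bmod Nb$. Then put $d=\gcd(a,b)$ and $e=j$. Altogether
\[
c_n\equiv\sum_{\substack{dem=n\\(d,N)=1,\ p\nmid e}}\frac de
\Biggl(\sum_{h\in(\Z/m)^*}\frac{\Psi(\Delta_{h/m})}h
+\sum_{\substack{0<a<Nm\\(a,m)=1}}\psi(a,m)\frac{Nm}2
B_2\Bigl(\frac a{Nm}\Bigr)\Biggr).
\]
Write $a=a_0+tm$ with $0<a_0<m$ and $0\le t<N$. By (\ref{adm}), the terms with
a given $a_0$ add up to
\[
\equiv\frac{a_0}N\sum_{t=0}^{N-1}t\,\psi(a_0+tm,m).
\]
Choose $h$ with $m\mid ha_0+1$. Going to the right from $\Delta_{h/m}$ in the
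fan at $h/m$, the successive increments of $\Psi$ are $\psi(a_0+tm,m)$,
$t=0,1,\dots$. So the last expression is
$\equiv h^{-1}(\Psi(h/m)-\Psi(\Delta_{h/m}))$. We obtain
\begin{equation}\label{coeff}
c_n\equiv\sum_{\substack{dem=n\\(d,N)=1,\ p\nmid e}}\frac de
\sum_{h\in(\Z/m)^*}\frac{\Psi(h/m)}h
\equiv\sum_{h_0\in(\Z/p^\nu)^*}\frac{(T_{n'}\Psi)(h_0/p^\nu)}{h_0}.
\end{equation}
For the last step insert
$T_{n'}\Psi(r)=\sum_{dd'=n',\,(d,N)=1}\sum_{t\bmod d'}\Psi((dr+t)/d')$, and
write $dh_0+tp^\nu=eh$ with $e=\gcd(dh_0+tp^\nu,d')$.

The right side of (\ref{coeff}) defines a linear map from the space of all
rational modular symbols for $\Gamma_0(N)$ to ${\cal H}$. This map commutes
with $T_l$ for $l\nmid N$, because $T_lT_{n'}=T_{ln'}+lT_{n'/l}$.

By strong multiplicity one, some rational polynomial $\varepsilon$ in these
$T_l$ projects the space of modular symbols onto its $f$-part. Then
$\varepsilon\Psi$ is the symbol $r\mapsto[r]$. On $J_0(N)$ we have
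$\varepsilon=\varphi^*\varphi_*/\deg\varphi$. The same identity holds on
$H^2_{\cal M}(X_0(N),\Q(2))$, since horizontal and vertical correspondences act
trivially there ($K_2$ of a number field is torsion). By \ref{symbol} we get
$\rho(\varphi^*z)=\varepsilon\rho(z(\psi))$. By (\ref{coeff}) the $n$-th
coefficient of this form is
$\equiv\frac12a_{n'}{\cal L}_p=\frac12a_n{\cal L}_p$.
\end{proof}

\begin{satz}\label{value}
Assume {\rm(B$_k$)}, and let $p$ be a prime with $|k/16|_p<1$. Then
${\cal L}_p\ne0$ and
\[
r_k=\Bigl(1-\frac1p\Bigr)\frac{G}{F\,{\cal L}_p}.
\]
\end{satz}

\begin{proof}
By \ref{real} and \ref{basic},
\[
\int_{\gamma_k}\eta(z)=\frac{\pi L'(E,0)}{c\,\Omega}\Imm\int_{\gamma_k}\omega
=-\frac\pi cL'(E,0).
\]
So (B$_k$) gives $\xi_k=2c\,r_k\,z$. Apply $\rho\circ\varphi^*$. By \ref{toric}
and \ref{padic},
\[
\Bigl(1-\frac1p\Bigr)\frac GF\,c\,\omega_f=c\,r_k\,{\cal L}_p\,\omega_f
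\quad\text{in }{\cal H}.
\]
Since $a_{p^\nu}=1$ for all $\nu$, the form $\omega_f$ is non-zero in
${\cal H}$. Since $G/k$ is a unit, $G\neq0$. Both assertions follow.
\end{proof}

\begin{beme}
The case $k=p=5$, where $N=15$, gives a check on the constants. For
$h=1,2,3,4,6,7,8,9,11,12$ the numbers $2[h/25]$ are
$-1,-1,-1,1,3,3,1,1,1,-1$. Hence ${\cal L}_5\equiv9\pmod{25}$. Also
$\frac45G/F\equiv4\pmod{25}$. The formula yields $r_5\equiv6\pmod{25}$, in
agreement with the known value $r_5=6$.
\end{beme}

\end{document}
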